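# Relaxation and Symmetry Breaking in a Ring of Interacting Perceptrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of $K$ perceptrons, each trained on the output of its neighbour, has been observed in simulations to reach a state in which all pairs of weight vectors enclose the same angle. We prove this for every $K\ge3$ and every learning rate. The proof rests on a sharp inequality for convolution powers, which yields a Lyapunov function. For normalized weights we prove that full symmetry is reached up to a critical learning rate and, for $K\ge4$, lost above it. The state of broken symmetry is determined up to the rate $3\sqrt{2/\pi}$, where it takes a closed form. Away from the critical rate these states are also stable against perturbations that violate the symmetry of the ring. Networks with $N$ inputs stay close to them for a time exponential in $N$.

---

In the usual theory of on-line learning a student adapts to a fixed teacher. When networks teach each other there is no fixed target, and it is not evident that they settle down at all. Metzler, Kinzel and Kanter [1,2] introduced a basic model of this kind: $K$ perceptrons on a directed ring. They solved the case $K=2$. For larger rings their simulations showed a *fully symmetric* stationary state, with one norm and one angle $\theta$ for all pairs, although only neighbours communicate. They obtained $\theta$ by assuming that the relation between norm and angle for $K=2$ carries over. For normalized weights they observed that the symmetry breaks once the vectors form a regular simplex.

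Vicente, Martins and Caticha [3] later wrote down closed equations for the overlaps on the ring, and recovered the same angle by supposing a fully symmetric evolution. As we shall see, the evolution is not fully symmetric for $K\ge4$: the symmetry is first destroyed and then restored. To our knowledge, neither convergence nor stability has been established for general $K$, and the broken phase has been described only numerically.

We call a state *ring-symmetric* if $\mathbf w_i\cdot\mathbf w_j$ depends only on $j-i$. Independent random vectors of equal length give such a state as $N\to\infty$, namely the *orthogonal* one. With learning rate $\eta$, put

$$G(\theta)=\frac{\theta}{1-\cos\theta},\quad \theta_{\max}=\arccos\frac{-1}{K-1},\quad \eta_K=\frac{\sqrt{2\pi}}{G(\theta_{\max})},\quad \eta_*=3\sqrt{\frac2\pi}.\tag{1}$$

We prove the following for every $K\ge3$. The first two results concern the limit $N\to\infty$.

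**Result 1 (perceptron rule).** For every $\eta>0$, every ring-symmetric state of linearly independent vectors converges exponentially to a fully symmetric state. Its norm is $\eta G(\theta)/\sqrt{2\pi}$, and $\theta\in(0,\theta_{\max})$ is the unique solution of

$$K\,G(\theta)^2\,[1+(K-1)\cos\theta]=\frac{2\pi}{\eta^2}\Big|\sum_i\mathbf w_i\Big|^2=:M.\tag{2}$$

This state is linearly stable against all perturbations that leave the conserved quantity $M$ unchanged.

**Result 2 (normalized weights).**

- (a) For $\eta<\eta_K$, the same initial states converge exponentially to the fully symmetric state with $G(\theta)=\sqrt{2\pi}/\eta$.
- (b) For $\eta_K\le\eta\le\eta_*$, the orthogonal state converges to a state with $\sum_i\mathbf w_i=0$. At $\eta_K$ this is the regular simplex. For $\eta_K<\eta<\eta_*$ it has exactly $\lfloor K/2\rfloor$ distinct angles, all obtuse and decreasing with distance on the ring. At $\eta_*$ neighbours enclose $120^\circ$ and all other pairs $90^\circ$.
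- (c) For $\eta>\eta_*$, the sum $\sum_i\mathbf w_i$ decays exponentially from every initial state as in (a). For $K\ge4$ the system does not converge to a fully symmetric state, and it stays away from the state of two antiparallel clusters.

The limits in (a) and (b) are linearly stable against all perturbations if $\eta\ne\eta_K$.

**Result 3 (finite networks).** Start from independent, uniformly random vectors of equal length, in any of the linearly stable cases above. For every $\epsilon>0$ there are $T,c>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$, all angles are within $\epsilon$ of their limits at every step between $TN$ and $e^{cN}$.

Section I sets up the equations of motion, and Section II proves the central inequality. Sections III, IV and V establish the three results in turn.

## I. Mutual learning on a ring

In each step all perceptrons receive the same new standard Gaussian input $\mathbf x\in\mathbb R^N$ and produce $\sigma_i=\operatorname{sign}(\mathbf w_i\cdot\mathbf x)$, with indices modulo $K$. Under rule $P$, perceptron $i$ moves when it disagrees with perceptron $i+1$:

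$$\mathbf w_i^+=\mathbf w_i+\frac{\eta}{2N}\,\mathbf x\,(\sigma_{i+1}-\sigma_i).\tag{3}$$

This conserves $\sum_i\mathbf w_i$. Under rule $PN$, each vector is rescaled to unit length after the step.

We use the scaled vectors $\mathbf v_i=\sqrt{2\pi}\,\mathbf w_i/\eta$, with norms $v_i$ and overlaps $Q_{ij}=v_iv_jc_{ij}$, where $c_{ij}=\cos\theta_{ij}$. Time $\alpha$ is the number of steps divided by $N$, and a dot denotes $d/d\alpha$. Define $C=(c_{ij})$, $S=(\arcsin c_{ij})$, $D=\operatorname{diag}(v_i)$ and $(Lf)_i=f_i-f_{i+1}$. The averages in Appendix A give, for rule $P$ (compare [3]),

$$\dot Q=-LCD-DCL^T+LSL^T.\tag{4}$$

Suppose all norms equal $v$, and put $\chi=\theta-v(1-\cos\theta)$, so that $\chi_{ii}=0$. Then (4) reads

$$\dot Q_{ij}=\chi_{i+1,j}+\chi_{i,j+1}-2\chi_{ij}+\theta_{ij}-\theta_{i+1,j+1}.\tag{5}$$

For rule $PN$ the norm is fixed at $v=\sqrt{2\pi}/\eta$, and normalization adds one term:

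$$v^2\dot c_{ij}=\chi_{i+1,j}+\chi_{i,j+1}-2\chi_{ij}+\theta_{ij}-\theta_{i+1,j+1}-c_{ij}(\chi_{i,i+1}+\chi_{j,j+1}).\tag{6}$$

The directed ring satisfies $LL^T=L+L^T$, the identity that also underlies the product stationary measures of Brownian queues in series [4]. In a fully symmetric state, (4) therefore becomes $\dot Q=\chi\,(L+L^T)$. Such a state is stationary if $v=G(\theta)$. If $\chi\ne0$, the overlaps of neighbours change while those of more distant pairs do not, so for $K\ge4$ full symmetry is lost at once.

Ring symmetry is preserved. Write $c_k=c_{i,i+k}$, and similarly $\theta_k$ and $\chi_k$, and let $\Delta\chi_k=\chi_{k-1}+\chi_{k+1}-2\chi_k$. Then

$$P:\ \ \frac{d}{d\alpha}(v^2c_k)=\Delta\chi_k,\quad v\dot v=\chi_1;\qquad PN:\ \ v^2\dot c_k=\Delta\chi_k-2\chi_1c_k.\tag{7}$$

Expand $c_k=\sum_qp(q)e^{iqk}$, where $q$ runs over the multiples of $2\pi/K$ modulo $2\pi$. The numbers $Kp(q)$ are the eigenvalues of $C$. For linearly independent vectors, $p$ is thus an even, strictly positive probability distribution. Full symmetry means that $p$ is constant on $q\ne0$.

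The series $\arcsin c=\sum_{n\text{ odd}}a_nc^n$ has $a_n>0$, $a_1=1$ and $\sum a_n=\pi/2$. Hence $\arcsin c_k$ has Fourier coefficients $s=\sum_na_np^{*n}$, where $p^{*n}$ is the $n$-fold convolution. With $\ell(q)=2-2\cos q$, Eq. (7) becomes

$$P:\ \ \frac{d}{d\alpha}(v^2p)=\ell\,(s-vp);\qquad PN:\ \ v^2\dot p=\ell\,(s-vp)-2\chi_1p.\tag{8}$$

Under rule $P$ we have $K^2v^2\ge M>0$ and $v\dot v\le\pi$. Since $s\ge0$, for both rules $p$ stays positive and the solution exists for all times.

## II. An inequality for ring-symmetric states

By (8), the growth of $\ln\det Q$ is governed by

$$\Phi=\frac1{2K}\sum_q\ell(q)\frac{s(q)}{p(q)}=\sum_na_n\Phi_n,\qquad \Phi_n=\frac1{2K}\sum_q\ell(q)\frac{p^{*n}(q)}{p(q)}.\tag{9}$$

This quantity involves all the angles. We bound it by the neighbour angle alone.

Consider the tuples $(q_0,\dots,q_n)$ whose sum is zero modulo $2\pi$. Let $[f]$ denote the sum of $f\prod_jp(q_j)$ over these tuples, and define

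$$F_j=e^{i(q_0+\dots+q_{j-1})}\,\frac{1-e^{iq_j}}{p(q_j)},\qquad j=0,\dots,n.$$

Since $p$ is even, $[|F_j|^2]=2K\Phi_n$.

For $j<k$, let $X=q_{j+1}+\dots+q_{k-1}$, and let $Y$ be the sum of the variables with index below $j$ or above $k$. Using $q_j+q_k=-X-Y$,

$$p(q_j)p(q_k)F_j\overline{F_k}=e^{-iX}\big(e^{-iq_j}+e^{-iq_k}\big)-e^{-iX}-e^{iY}.$$

Fix the other $n-1$ variables and sum over $q_j$, which determines $q_k$. The first term sums to zero. The other variables are then independent with law $p$, so

$$[F_j\overline{F_k}]=-K\big(c_1^{\,k-j-1}+c_1^{\,n-(k-j)}\big).$$

For each $j$, the cross terms with all $k\ne j$ add up to $-2K(1+c_1+\dots+c_1^{n-1})$. We obtain the identity

$$\Phi_n-\frac{1-c_1^n}{1-c_1}=\frac{\big[\,|F_0+\dots+F_n|^2\big]}{2K(n+1)}.\tag{10}$$

Multiplying by $a_n$ and using $\sum_na_n(1-c_1^n)=\theta_1$ gives

$$\Phi\ge G(\theta_1),\quad\text{with equality exactly for fully symmetric states.}\tag{11}$$

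For the equality case, take $n=3$ and the tuple $(q,q',-q,-q')$. Then

$$\sum_jF_j=(1-e^{iq})(1-e^{iq'})\Big(\frac1{p(q)}-\frac1{p(q')}\Big),$$

so equality forces $p(q)=p(q')$ for all $q,q'\ne0$. Conversely, a fully symmetric state has $s(q)/p(q)=G(\theta)$ for $q\ne0$.

We now bring (11) into the form needed below. The function $G$ decreases from $\infty$ to a minimum $v_c\doteq1.38005$ at $\theta_c\doteq2.331$, the root of $\tan(\theta/2)=\theta$. It then increases to $G(\pi)=\pi/2$. Fully symmetric states have $\theta\le\theta_{\max}\le2\pi/3<\theta_c$.

For $v\ge v_c$, let $\vartheta_v\in(0,\theta_c]$ solve $G(\vartheta_v)=v$, and put $d_v=1-\cos\vartheta_v$. Then

$$\Gamma:=\Phi-v-\frac{\chi_1}{d_v}\ge0,\tag{12}$$

*with equality only in the fully symmetric state with angle $\vartheta_v$.*

To prove this, write

$$\Gamma=\big(\Phi-G(\theta_1)\big)+\big(G(\theta_1)-v\big)\Big(1-\frac{1-\cos\theta_1}{d_v}\Big).$$

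There are three cases.

- If $\theta_1\le\theta_c$, both factors of the product have the sign of $\vartheta_v-\theta_1$, and the claim follows from (11).
- If $\theta_1>\theta_c$ and $G(\theta_1)\le v$, the product is nonnegative and (11) is strict.
- If $\theta_1>\theta_c$ and $G(\theta_1)>v$, Appendix B shows that $\Gamma>0$.

## III. Perceptron learning rule

### A. Relaxation

Equation (8) and $\sum_q\ell(q)=2K$ give

$$\frac{d}{d\alpha}\ln\det Q=\frac{2K(\Phi-v)}{v^2}.$$

While $v<v_c$, both $v$ and $\det Q$ increase, by (7) and (11). Suppose this lasted forever. The trajectory would stay in a compact set of positive definite matrices, and by LaSalle's invariance principle its limit points would satisfy $\Phi=v\le v_c$. By (11) they would be fully symmetric with angle $\theta_c$, which is impossible. Hence $v\ge v_c$ from some time on.

From then on, consider

$$V=-\ln\det Q+2K\int_{v_c}^v\frac{du}{\vartheta_u}.$$

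Since $\vartheta_v=vd_v$ and $\dot v=\chi_1/v$,

$$\dot V=-\frac{2K}{v^2}\,\Gamma\le0.\tag{13}$$

The integral grows at least linearly in $v$, whereas $\ln\det Q\le2K\ln v$. An upper bound on $V$ therefore bounds $v$ from above and $\det Q$ from below.

By LaSalle's principle every limit point has $\Gamma=0$, so it is fully symmetric with $v=G(\theta)$. Conservation of $M$ gives (2). The left side of (2) decreases strictly from $\infty$ to $0$ on $(0,\theta_{\max})$, so the limit is unique.

### B. Stability

We now allow arbitrary perturbations of this state. Put

$$\rho=\cos\theta,\qquad d=1-\rho,\qquad \mu=\frac1{v\sin\theta}=\frac{\tan(\theta/2)}{\theta},\qquad \nu=1-\mu.$$

Since $\theta<\theta_c$, we have $\tfrac12<\mu<1$. Use the variables $z_{ij}=\nu v\,\delta c_{ij}$ for $i\ne j$ and $z_{ii}=d\,\delta v_i$, and let $u_i=z_{i,i+1}-z_{ii}$. With $\delta\theta_{ij}=-\mu v\,\delta c_{ij}$, the linearization of (4) is

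$$v\dot z_{ii}=d\,u_i,\qquad v\dot z_{ij}=(\mathcal Lz)_{ij}-\nu\rho\,(u_i+u_j)\quad(i\ne j),\tag{14}$$

where

$$(\mathcal Lz)_{ij}=\nu(z_{i+1,j}+z_{i,j+1}-2z_{ij})+\mu(z_{i+1,j+1}-z_{ij}).$$

Rotation of the ring commutes with (14). It suffices to study modes proportional to $e^{\lambda\alpha/v}$ with $z_{i+1,j+1}=\zeta z_{ij}$ and $\zeta^K=1$. Assume $\operatorname{Re}\lambda\ge0$, and write $z_{ii}=b\zeta^i$ and $u_i=u\zeta^i$.

The operator $\mathcal L$ generates two random walkers, which step separately at rate $\nu$ each and jointly at rate $\mu$. They almost surely meet, first at a time $\tau$ and a site $I$. A solution of $\mathcal LH=\lambda H$ off the diagonal is therefore fixed by its diagonal:

$$H_{ij}=\mathbb E_{ij}\,e^{-\lambda\tau}H_{II}.$$

In particular, $b=u=0$ implies $z=0$.

Let $H$ be the solution with $H_{ii}=\zeta^i$, and put $A=1-H_{01}$ and $B=1-\zeta$. Then $|1-A|\le1$. Moreover $\operatorname{Re}A>0$ unless $\lambda=0$ and $\zeta=1$, because $\tau$ has a density and $I=1$ has positive probability.

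The function $\zeta^i+\zeta^j$ is an eigenfunction of $\mathcal L$ with eigenvalue $-B$. Hence $(\lambda+B)z_{ij}+\nu\rho u(\zeta^i+\zeta^j)$ solves the homogeneous equation and equals $[(\lambda+B)b+2\nu\rho u]H_{ij}$. At $(i,j)=(0,1)$ this gives

$$(\lambda+B)(u+bA)+\nu\rho u\,(2A-B)=0.\tag{15}$$

For rule $P$ we have $u=\lambda b/d$, so a nonzero mode has $b\neq0$. Introduce

$$r=\rho/d>-1/K,\qquad \kappa_A=1+\mu r,\qquad\kappa_B=1+2\nu r,\qquad\gamma=\nu r(1+2\mu r).$$

Here $\kappa_A,\kappa_B>0$ and $\kappa_A\kappa_B-\gamma=1+r>0$. Equation (15) becomes

$$(A+\kappa_A\lambda)(B+\kappa_B\lambda)=\gamma\lambda^2.\tag{16}$$

*The case $\lambda=0$.* Then $AB=0$, so $\zeta=1$. Also $u=0$, so $z$ is constant. But $z\equiv1$ gives

$$\delta M=Kv\Big[\frac{K-1}\nu+\frac{2(1+(K-1)\rho)}d\Big]>0,$$

so this mode is excluded at fixed $M$.

*The case $\lambda\ne0$, $r\ge0$.* The first factor in (16) has positive real part. The second is nonzero with nonnegative real part. Hence $\gamma>0$, and the arguments $\varphi_1,\varphi_2$ of the two factors satisfy $\varphi_1+\varphi_2=2\arg\lambda\in(-\pi,\pi)$. In particular $\operatorname{Re}\lambda>0$.

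Since $\cos\varphi_1\cos\varphi_2\le\cos^2(\arg\lambda)$, the product of the two real parts is at most $\gamma(\operatorname{Re}\lambda)^2$. It is also at least $\kappa_A\kappa_B(\operatorname{Re}\lambda)^2$, a contradiction.

*The case $\lambda\ne0$, $r<0$* is excluded in Appendix C.

At fixed $M$, all eigenvalues thus have negative real part. This also makes the convergence exponential, and Result 1 is proved.

Individual learning rates $\eta_i$ disappear from (4) if one sets $\mathbf v_i=\sqrt{2\pi}\,\mathbf w_i/\eta_i$. The state with equal angles and norms proportional to $\eta_i$, seen in the simulations of [1], is therefore stationary and stable in the same sense.

## IV. Perceptron learning with normalized weights

For rule $PN$, Eq. (8) gives

$$v^2\frac{d}{d\alpha}\sum_q\ln p(q)=2K(\Phi-v-\chi_1),\qquad v^2\frac{d}{d\alpha}\ln p(0)=-2\chi_1.\tag{17}$$

### A. Symmetric phase

Let $\eta<\eta_K$, so that $\vartheta_v<\theta_{\max}$. The fully symmetric state with this angle has $p^*(q)=d_v/K$ for $q\ne0$ and $p^*(0)=1-d_v+d_v/K>0$. As is customary for replicator equations [5], we try the relative entropy as a Lyapunov function. By (17),

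$$v^2\frac{d}{d\alpha}\sum_qp^*(q)\ln\frac{p^*(q)}{p(q)}=-2d_v\Gamma.\tag{18}$$

The relative entropy diverges when any $p(q)$ tends to zero, and $\Gamma>0$ for $p\ne p^*$. Hence $p\to p^*$.

The linearization of (6) is the off-diagonal part of (14) with $z_{ii}=0$. A nonzero mode with $\operatorname{Re}\lambda\ge0$ thus has $b=0$ and $u\ne0$.

For $\rho\ge0$, Eq. (15) gives $\lambda+(1-\nu\rho)B+2\nu\rho A=0$, which forces $\zeta=1$ and $\lambda=0$. Summing (14) over $j\ne i$ then gives $[1+(K-1)\rho]u=0$, a contradiction.

For $\rho<0$, multiply (14) by the conjugate phase of $z_{ij}$ and sum over $i\ne j$. This gives

$$\operatorname{Re}\lambda\sum_{i\ne j}|z_{ij}|\le-2\nu\,[1-(K-1)|\rho|]\sum_i|u_i|<0,$$

again a contradiction. This proves part (a) and its stability.

### B. Broken symmetry

Let $\eta_K\le\eta\le\eta_*$, that is, $\pi/3\le v\le G(\theta_{\max})<\pi/2$. Put $y=-c$ and $h=\pi/2-v>0$. Then

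$$v^2\dot y_k=-\Delta\chi_k-2\chi_1y_k,\qquad\chi(y)=h+\arcsin y-vy,\tag{19}$$

for $1\le k\le K-1$, with $\chi_0=\chi_K=0$. The quantity $m=1-\sum_{k=1}^{K-1}y_k=|\sum_i\mathbf w_i|^2/K$ obeys $v^2\dot m=-2\chi_1m$.

Let $\bar y$ be the first zero of $\chi$ in $(0,\frac12]$, or $\frac12$ if there is none. The bounds on $v$ and the convexity of $\chi$ give $\bar y\ge1/(K-1)$ and $0\le\chi\le h$ on $[0,\bar y]$. On this interval $\chi'\le\xi:=\max(0,2/\sqrt3-v)$. If $\xi>0$, then

$$\xi<0.11,\qquad \chi\ge\frac{2\pi}3-\sqrt3>0.36,\qquad h-\chi\le\frac1{\sqrt3}-\frac\pi6<0.06.\tag{20}$$

*An invariant region.* The polytope $\mathcal D=\{0\le y_k=y_{K-k}\le\bar y,\ m\ge0\}$ contains the orthogonal state. The flow cannot leave it:

- At $m=0$ we have $\dot m=0$.
- At $y_k=0$ we have $v^2\dot y_k=2h-\chi_{k-1}-\chi_{k+1}\ge0$.
- If $\chi(\bar y)=0$, both terms of (19) are nonpositive at $y_k=\bar y$.
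- Otherwise $\bar y=\frac12$, and the bound $y_k\le\frac12$ follows from $m\ge0$ unless $k=K/2$. At $y_{K/2}=\frac12$ we have $v^2\dot y_{K/2}\le\xi-\chi_1\le0$.

The face $m=0$ is nonempty, compact, convex and invariant. By Brouwer's theorem it contains a stationary point $y^*$. If $\chi_1^*=0$, then (19) forces all $\chi_k^*=0$. This means $y_k^*=\bar y=1/(K-1)$ and $\eta=\eta_K$. So $\chi_1^*>0$ for $\eta>\eta_K$.

*Convergence and stability.* We use the $\ell^1$ estimate familiar from nonlinear diffusion. Let $\delta$ denote differences from the stationary values. By (6),

$$\begin{aligned}v^2\,\delta\dot y_{ij}={}&(2\delta\chi_{ij}-\delta\chi_{i+1,j}-\delta\chi_{i,j+1})+(\delta\theta_{i+1,j+1}-\delta\theta_{ij})\\&-2\chi_1^*\,\delta y_{ij}-y_{ij}(\delta\chi_{i,i+1}+\delta\chi_{j,j+1}).\end{aligned}$$

Multiply by $\operatorname{sign}\delta y_{ij}$ and sum over $i\ne j$. Write $\|\delta y\|=\sum_{i\ne j}|\delta y_{ij}|$ and $E=\sum_i|\delta\chi_{i,i+1}|$. The first bracket contributes at most

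$$2\sum_{i\ne j}\big(\delta\chi_{ij}\operatorname{sign}\delta y_{ij}+|\delta\chi_{ij}|\big)-2E\le4\xi\|\delta y\|-2E.$$

The second contributes at most zero, because $\delta\theta_{ij}$ has the sign of $\delta y_{ij}$. The last term contributes at most $2E$, because $\sum_{j\ne i}|y_{ij}|\le1$. Hence

$$v^2\frac{d}{d\alpha}\|\delta y\|\le-(2\chi_1^*-4\xi)\,\|\delta y\|.\tag{21}$$

For $\eta>\eta_K$ the rate is positive, using (20) when $\xi>0$. All of $\mathcal D$ therefore converges exponentially to $y^*$. The estimate did not use ring symmetry of $\delta y$. It holds equally for the equation linearized at $y^*$, which proves stability.

At $\eta=\eta_K$ the face $m=0$ is the single point $y_k=\bar y=1/(K-1)$. If $m$ had a positive limit, $\chi_1$ would vanish on the limit set. Equation (19) would then give $\chi_2=\chi_3=\dots=0$ in turn, hence $m=0$ there. So the system converges to the simplex.

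*The angles.* Let $\eta_K<\eta<\eta_*$, so that $\chi<h$ on $(0,\bar y]$. If some $y_k^*$ vanished, (19) would give $\chi^*_{k\pm1}=h$, and by repetition $\chi_0=h$, which is false. All angles are therefore obtuse.

It follows that $\Delta\chi_k^*<0$. With the symmetry $k\to K-k$, this gives $\chi_1^*<\dots<\chi^*_{\lfloor K/2\rfloor}$. If $\xi=0$, then $\chi$ is decreasing in $y$. If $\xi>0$, Eqs. (19) and (20) give $y_k^*\le0.06/0.36=1/6$ for $2\le k\le K-2$, and $\chi$ is decreasing on $[0,1/6]$. In either case $y_k^*\le y_{k+1}^*$ would imply $\chi_k^*\ge\chi_{k+1}^*$. Hence

$$\theta_1>\theta_2>\dots>\theta_{\lfloor K/2\rfloor}>\pi/2.$$

At $\eta_*$ we have $\chi(\frac12)=\chi(0)=h$. The stationary solution of (19) is then $y_1=y_{K-1}=\frac12$, with all other $y_k=0$. This proves part (b).

*The transition.* Let $\varepsilon=\eta/\eta_K-1$ be small and positive. From $y_k^*\le\bar y$ and $m=0$ we get $y_k^*=1/(K-1)+O(\varepsilon)$. Equation (19) then gives $\chi_k^*=\chi_1^*\,k(K-k)/(K-1)+O(\varepsilon^2)$. Expanding the definition of $\chi$ gives

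$$\chi_k^*=\varepsilon\theta_{\max}-\big(\theta_{\max}\sqrt{1-2/K}-1\big)(\theta_k-\theta_{\max})+O(\varepsilon^2).$$

Since $m=0$, the deviations $\theta_k-\theta_{\max}$ sum to $O(\varepsilon^2)$, which fixes $\chi_1^*$. The result is

$$\theta_k=\theta_{\max}+\frac{\varepsilon\,\theta_{\max}}{\theta_{\max}\sqrt{1-2/K}-1}\left(1-\frac{6k(K-k)}{K(K+1)}\right)+O(\varepsilon^2).\tag{22}$$

The transition is continuous, and the angles split linearly with a parabolic profile.

### C. Large learning rates

For $\eta>\eta_*$ we have $v<v_c$. Equations (11) and (17) give

$$v^2\frac{d}{d\alpha}\sum_{q\ne0}\ln\frac{p(q)}{p(0)}=2K(\Phi-v)\ge2K(v_c-v).$$

Since $p(q)\le1$, the quantity $p(0)=|\sum_i\mathbf w_i|^2/K^2$ decays exponentially. The only possible fully symmetric limit is then the simplex. For $K\ge4$ it is not stationary, by (7) with $k=2$.

Next, $|\theta_3-\theta_1|\le\theta_2$ and $|\partial\chi/\partial\theta|=|1-v\sin\theta|\le1$. Hence

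$$v^2\dot c_2=(\chi_3-\chi_1)-2\chi_2+2\chi_1(1-c_2)\le-\theta_2+(v+\pi)\theta_2^2.$$

The right side is negative for $0<\theta_2\le\frac15$, so $\theta_2\ge\min(\theta_2(0),\frac15)$ at all times. The state of two alternating antiparallel clusters has $\theta_2=0$ and is never approached. This proves part (c). It confirms the conclusion of [1,2] that the clusters seen in simulations are an effect of finite $N$.

## V. Finite networks

We use the standard martingale approximation of a Markov chain by a differential equation [6]. By rotational invariance, the order parameters form a Markov chain.

Consider a compact set on which the norms are positive and no angle between distinct vectors is $0$ or $\pi$. There the vector field of (4) or (6) is smooth. One step changes the order parameters by at most a constant times $Z/N$, where

$$Z=\max_i\frac{|\mathbf x\cdot\mathbf w_i|}{|\mathbf w_i|}+\frac{|\mathbf x|^2}N$$

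has an exponential moment bounded uniformly in $N$. For rule $P$, the mean step is exactly $1/N$ times the vector field. For rule $PN$, Taylor expansion of the normalization adds $O(N^{-2})$.

Stop the chain when it leaves the compact set. By Bernstein's inequality for martingales, the accumulated fluctuation over $TN$ steps exceeds a fixed tolerance with probability at most $e^{-c'N}$, for some $c'>0$ and large $N$. By Gronwall's lemma the chain otherwise follows the differential equation up to time $T$, to any prescribed accuracy.

Random initial vectors are within any fixed distance of the orthogonal state, except with exponentially small probability. Results 1 and 2 then bring the chain into an arbitrarily small ball around the stationary state. For rule $P$ we take this ball within the level set of $M$, which (3) conserves exactly. The stationary state and its linearization depend continuously on $M$.

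By linear stability, there is a fixed time in which the flow maps this ball into the ball of half the radius, while keeping the angles within $\epsilon/2$ of their limits. In each such time interval the chain therefore stays within $\epsilon$ and returns to the ball, except with probability $e^{-c''N}$. A union bound over $e^{c''N/2}$ intervals proves Result 3.

## VI. Summary

The fully symmetric state of the ring is stationary because $LL^T=L+L^T$. It attracts the dynamics because, at a given norm and neighbour angle, a fully symmetric state has the smallest relative growth rate of $\det Q$ among ring-symmetric states. This inequality gives a Lyapunov function for rule $P$ at every learning rate, and for rule $PN$ throughout its symmetric phase. Above $\eta_K$ the normalized vectors sum to zero in the limit, and their angles split continuously according to (22).

Two questions remain open. We have not shown convergence from initial states far from ring symmetry, such as vectors of very different lengths. For rule $PN$ with $\eta>\eta_*$, we have shown that full symmetry is lost, but not that the motion comes to rest.

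## Appendix

### A. Averages

The length and the direction of $\mathbf x$ are independent. Hence, for every $N$,

$$\langle\mathbf x\,\sigma_i\rangle=\sqrt{\frac2\pi}\,\frac{\mathbf v_i}{v_i},\qquad\langle|\mathbf x|^2\sigma_i\sigma_j\rangle=\frac{2N}\pi\arcsin c_{ij}.$$

Taking scalar products of $\mathbf v_i^+=\mathbf v_i-\sqrt{\pi/2}\;\mathbf x\,(L\sigma)_i/N$ and averaging gives (4).

### B. Large neighbour angles

Let $\theta_1>\theta_c$ and $v_c\le v<G(\theta_1)$. Then $\chi_1>0$. Also $v<\pi/2=G(\pi/2)$, so $d_v>1$. With $\beta=\pi-\theta_1<0.82$,

$$\Gamma>\Phi-v-\chi_1=\Phi-\pi+\beta+v\cos\beta.$$

Split $\ell(q)=\frac14\ell(2q)+g(q)^2$, where $g(q)=1-\cos q$.

Since $K\ge3$, we have $\sum_qe^{2iq}=0$, so the proof of (10) also works with $e^{2iq}$ in place of $e^{iq}$. The first part therefore contributes at least $G(\theta_2)/4$ to $\Phi$. The triangle inequality through $-\mathbf w_{i+1}$ gives $\theta_2\le2\beta<\theta_c$. Hence

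$$G(\theta_2)\ge G(2\beta)=\frac\beta{\sin^2\beta}\ge\frac1\beta+\frac\beta3.$$

For the second part, expanding $\big[\big(g(q_0)/p(q_0)-g(q_1)/p(q_1)\big)^2\big]\ge0$ gives

$$\sum_qg(q)^2\frac{p^{*n}(q)}{p(q)}\ge K\Big(1+\frac{c_1^{n-1}}2\Big).$$

As $n$ is odd and $a_1=1$, this part contributes at least $\pi/4+1/4$ to $\Phi$. Using $v\cos\beta>1.38\,(1-\beta^2/2)$, we find

$$\Gamma>\frac1{4\beta}+\frac{13\beta}{12}-0.69\beta^2-0.727.$$

The right side decreases in $\beta$, since $1/(4\beta^2)+1.38\beta>1.4$ by the inequality of arithmetic and geometric means. At $\beta=0.82$ it exceeds $0.002$. Thus $\Gamma>0$.

### C. Stability at obtuse angles

Let $-1/K<r<0$, $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$. Then $\theta>\pi/2$, so $\mu>2/\pi>5/8$ and $\nu<3/8$. For $\zeta=1$, Eq. (16) gives $\kappa_BA=-(1+r)\lambda$, which contradicts $\operatorname{Re}A>0$. So let $\zeta\ne1$. Then $|B|\ge2\sin(\pi/K)\ge3\sqrt3/K$ and $\operatorname{Re}B=|B|^2/2$.

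Put $f_k=H_{0k}$, so that $f_0=1$. The expression $\zeta f_{k-1}+f_{k+1}-2f_k$ equals $(\lambda+\mu B)f_k/\nu$ for $k\ne0$, and $-2A$ for $k=0$. Multiply by $\overline{f_k}$, sum, and take the real part. The symmetry of $H$ gives $\sum|\zeta f_{k-1}-f_k|^2=\sum|f_{k+1}-f_k|^2$, so

$$2\operatorname{Re}A\ge\sum_k|f_{k+1}-f_k|^2+\frac{\mu|B|^2}{2\nu}\sum_{k\ne0}|f_k|^2.$$

Let $t=\min_k|f_k|\le1$. The first term is at least $4(1-t)^2/K$, by the Cauchy–Schwarz inequality around the ring. The second is at least $12t^2/K$. Their sum is at least $3/K$, so $\operatorname{Re}A\ge3/(2K)$.

For $\kappa>0$ and $\operatorname{Re}U>0$, taking real parts of $\kappa\lambda+U$ and of $\kappa/U+1/\lambda$ shows that

$$\Big|\kappa+\frac U\lambda\Big|\ge\max\Big(\frac{\operatorname{Re}U}{|\lambda|},\ \frac{\kappa\operatorname{Re}U}{|U|}\Big).$$

We apply this to $\Pi=|\kappa_A+A/\lambda|\,|\kappa_B+B/\lambda|$.

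- If $|\kappa_B+B/\lambda|\ge\kappa_B/3$, use $|A|^2\le2\operatorname{Re}A$. Then $\operatorname{Re}A/|A|\ge\sqrt{3/(4K)}\ge3/(2K)$, so $\Pi\ge\kappa_A\kappa_B/(2K)$.
- Otherwise $|B/\lambda|\ge2\kappa_B/3$, and $\Pi\ge(\operatorname{Re}A/|\lambda|)(\kappa_B|B|/2)\ge\kappa_B^2/(2K)$.

Both $\kappa_A\kappa_B$ and $\kappa_B^2$ are at least $1-\frac32|r|$. Since $|r|<1/3$,

$$\Pi\ge\frac{1-\frac32|r|}{2K}>\frac{3(1-|r|)}{8K}\ge|\gamma|.$$

This contradicts (16), which requires $\Pi=|\gamma|$.

## References

[1] R. Metzler, W. Kinzel and I. Kanter, *Interacting neural networks*, Phys. Rev. E **62**, 2555 (2000); cond-mat/0003051.

[2] W. Kinzel, R. Metzler and I. Kanter, *Dynamics of interacting neural networks*, J. Phys. A **33**, L141 (2000); cond-mat/9906058.

[3] R. Vicente, A. C. R. Martins and N. Caticha, *Opinion dynamics of learning agents: does seeking consensus lead to disagreement?*, J. Stat. Mech. (2009) P03015; arXiv:0811.2099.

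[4] N. O'Connell and M. Yor, *Brownian analogues of Burke's theorem*, Stochastic Process. Appl. **96**, 285 (2001).

[5] J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, 1998).

[6] R. W. R. Darling and J. R. Norris, *Differential equation approximations for Markov chains*, Probab. Surveys **5**, 37 (2008).
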